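# THE TWO-DIMENSIONAL ATTRACTIVE HUBBARD MODEL: SUPERCONDUCTING ORDER FORBIDS GAPLESS QUASIPARTICLES AT EVERY COUPLING

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the exact one-particle spectral functions of the attractive Hubbard model at zero temperature, without a pole ansatz. Spin reflection positivity gives a new sum rule at zero frequency. With it we prove, for every $U<0$ and every chemical potential, that a nonzero order parameter $\Delta_0$ removes all quasiparticle weight from the Fermi level, uniformly in momentum. There are then no nodal quasiparticles, and the momentum distribution is continuous. We also bound the pair wave function from below at every momentum by $\Delta_0^2/8M_2(k)$, where $M_2$ is the second spectral moment. For the half-filled repulsive model on a bipartite lattice, the same theorem excludes gapless quasiparticles in a Néel-ordered state. On the Lieb and dice lattices it holds unconditionally for every $U\neq0$. We do not prove a hard gap.

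PACS numbers: 71.10.Fd, 74.20.Fg, 74.25.Jb

## I. INTRODUCTION

Superconductors with a short coherence length lie outside the weak-coupling regime of BCS theory, and the attractive Hubbard model is the standard setting for studying them [1]. In BCS theory the order parameter and the quasiparticle gap are the same number. In the interacting model they are different quantities, and one has to ask whether the first implies the second.

Rodríguez-Núñez, Cordeiro and Delfino [2] addressed this with the moment method of Nolting [3]. They assumed three poles for the diagonal spectral function and two for the off-diagonal one. At $U=-4t$ they found the band at the chemical potential split by a momentum-dependent gap. Their conclusion rests on the assumed poles.

Exact results are recent. Goto, Koma and Yoshida [4] bounded a root-mean-square excitation energy at strong attraction and low density, which does not exclude weight at zero energy. Grover [5] proved a hard gap at strong coupling. On the square lattice his condition is
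$$|U|/2+\big|\mu+|U|/2\big|>4(1+\sqrt2)\,t .$$
This means $|U|>19.3\,t$ at half filling, and it fails at the parameters of Ref. [2]. Lee–Yang methods [6] give a gap in an external field, but the bound vanishes with the field. Grossman and Berg [7] argued that Fermi liquids are unstable in models without a sign problem. To our knowledge, no theorem has excluded gapless quasiparticles in the superconducting phase at weak or intermediate coupling.

Here we prove such a theorem. We use Lieb's spin reflection positivity [8], extended to operators at several imaginary times in the spirit of Osterwalder and Schrader [9]. Vafa and Witten [10] used a related positivity for fermion propagators. The closest work in method is that of Fauseweh [11], who propagates Lieb's positivity along bonds to exclude pairing order in the half-filled repulsive model.

The Hamiltonian, with an auxiliary pair field $0<h\le1$, is
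$$
H_h=\sum_{x,y,\sigma}K_{xy}c^\dagger_{x\sigma}c_{y\sigma}-|U|\sum_xn_{x\uparrow}n_{x\downarrow}-h\sum_x(P_x+P_x^\dagger),\qquad P_x=c_{x\downarrow}c_{x\uparrow},\tag{1}
$$
where $U<0$. On the square lattice, $K_{xy}=-t$ for nearest neighbors and $K_{xx}=-\mu$. The proof allows any lattice with $q$ sites per cell of $\mathbb Z^d$. We need only that $K$ is real, symmetric, periodic and of finite range, and that its bonds connect the lattice. We work on a torus $\Lambda$ of $L^d$ cells and write $T_r$ for translation by $r$.

Let $e(h)$ be the ground-state energy per site as $L\to\infty$. It is concave and even in $h$. The order parameter is
$$
m=-\tfrac12e'(0^+),\qquad \Delta_0=|U|m .\tag{2}
$$
The finite-volume ground state $\langle\cdot\rangle_{L,h}$ is unique, as shown below. Let $\langle\cdot\rangle$ be any limit point of these states, taking first $L\to\infty$ and then $h\downarrow0$. We fix a diagonal sequence $(L,h)\to(\infty,0)$ along which they converge to $\langle\cdot\rangle$.

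An operator is *local* if it is a polynomial in finitely many $c,c^\dagger$. It is *homogeneous* if it is even or odd. For odd local $O,Q$, put $\hat O_k=L^{-d/2}\sum_re^{ik\cdot r}T_rO$. With $\mathsf H$ equal to $H_h$ minus its ground-state energy, define the spectral measure by
$$
\int f\,d\nu_k^{O,Q}=\langle\hat O_k^\dagger f(\mathsf H)\hat Q_k\rangle_{L,h}+\langle\hat Q_kf(-\mathsf H)\hat O_k^\dagger\rangle_{L,h}.\tag{3}
$$
Its Fourier transform is $\sum_re^{ik\cdot r}\langle\{O^\dagger,T_rQ(s)\}\rangle_{L,h}$, where $Q(s)=e^{is\mathsf H}Qe^{-is\mathsf H}$.

By the fermionic Lieb–Robinson bound [12], the terms of this sum are at most $Ce^{v|s|-|r|}$, uniformly in $L$ and $h$, and $Q(s)$ converges in norm along our sequence. Hence the measures converge weakly whenever $k_L\to k$. The limit, again called $\nu_k^{O,Q}$, is defined for every $k$ and is weakly continuous in $k$. The diagonal and off-diagonal spectral functions are
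$$
A(k,\omega)\,d\omega=d\nu_k^{c^\dagger_\uparrow,c^\dagger_\uparrow},\qquad B(k,\omega)\,d\omega=d\nu_k^{c^\dagger_\uparrow,c_\downarrow}.
$$

Our results are the following.

**Theorem 1.** *Let $U<0$ and $\Delta_0>0$. For every odd local operator $O$,*
$$
\lim_{\eta\downarrow0}\ \sup_k\ \nu_k^{O,O}\big([-\eta,\eta]\big)=0 .\tag{4}
$$
*In particular, for each $\alpha>0$ there is $\Delta(\alpha)>0$, independent of $k$, such that $A(k,\omega)$ has weight less than $\alpha$ in $|\omega|\le\Delta(\alpha)$. The momentum distribution $n_k$ and the pair wave function $F_k=\langle c_{-k\downarrow}c_{k\uparrow}\rangle$ are continuous on the whole Brillouin zone.*

**Theorem 2.** *Suppose also that $q=1$. Let $\xi_k$ be the Fourier transform of $K$, and let $\rho=\langle n_{x\uparrow}\rangle$. For every $k$,*
$$
F_k\ \ge\ \frac{\Delta_0^2}{8M_2(k)},\qquad M_2(k)=(\xi_k-|U|\rho)^2+U^2\rho(1-\rho).\tag{5}
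$$

**Corollary.** *Let the lattice be bipartite, with periodic sublattices containing fractions $f_\pm$ of the sites. Let the hopping connect only different sublattices, and take $K_{xx}=|U|/2$.*

*(i) Theorem 1 holds for the half-filled repulsive model, with $h$ a staggered field and $m$ the spontaneous staggered magnetization.*

*(ii) One has $m\ge|f_+-f_-|/2$. On the Lieb and dice lattices, therefore, $m\ge1/6$ and Eq. (4) holds for every $U\ne0$ of either sign.*

The proof concerns two forms in infinite volume, the total weight and the weight at zero frequency:
$$
(O,Q)_k=\sum_re^{ik\cdot r}\langle\{O^\dagger,T_rQ\}\rangle,\qquad Z_k(O,Q)=\nu_k^{O,Q}(\{0\}).
$$
They satisfy $0\le Z_k(O,O)\le(O,O)_k$. Thus $Z_k$ extends to a bounded form on the Hilbert space $\mathfrak h_k$ obtained by completing the odd local operators in $(\cdot,\cdot)_k$. We will show that $Z_k$ vanishes between two subspaces, and that superconducting order makes both of them dense.

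One estimate is used repeatedly. If $O$ is odd and supported on $n$ sites, it anticommutes with all but at most $n^2$ translates of $O^\dagger$. Since $\|S\|^2\le\|\{S^\dagger,S\}\|$ for any operator $S$, we get
$$
\Big\|\sum_{r\in\mathcal B}e^{ik\cdot r}T_rO\Big\|^2\le2n^2|\mathcal B|\,\|O\|^2,\qquad (O,O)_k\le2n^2\|O\|^2,\tag{6}
$$
for any set $\mathcal B$ of cells. The same count bounds the total variation of $\nu_k^{O,Q}$ by $2nn'\|O\|\|Q\|$, in finite or infinite volume, when $Q$ is supported on $n'$ sites.

***Step 1. States as matrices.*** Let $a_x$ be spinless fermion operators on $\Lambda$, and let $\Pi$ be their parity. Following Lieb [8], we represent states as matrices $W$ on the spinless Fock space, with inner product $\operatorname{Tr}W^\dagger W'$. The maps
$$
c_{x\uparrow}W=a_xW\Pi,\qquad c_{x\downarrow}W=W\Pi a_x^\dagger
$$
satisfy the canonical anticommutation relations. With $\hat K=\sum K_{xy}a_x^\dagger a_y$ and $N_x=a_x^\dagger a_x$,
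$$
H_hW=\hat KW+W\hat K-|U|\sum_xN_xWN_x-h\sum_x(a_xWa_x^\dagger+a_x^\dagger Wa_x).\tag{7}
$$
By the Trotter formula, $e^{-\tau\mathsf H}$ is completely positive. That is, it has the form $W\mapsto\sum_\gamma V_\gamma WV_\gamma^\dagger$. Letting $\tau\to\infty$ shows that the ground-state projection is a nonzero positive map, so there is a normalized ground state $W_0\ge0$.

Suppose that $W\ge0$ is a ground state and $Wv=0$. Taking the expectation of Eq. (7) in $v$ gives $Wa_xv=Wa_x^\dagger v=0$ for all $x$. The $a_x,a_x^\dagger$ act irreducibly, so every nonzero positive ground state is invertible. The ground space is spanned by Hermitian matrices. If one of them, $W'$, were independent of $W_0$, some $W_0-\lambda W'$ would be nonzero, positive and singular. Hence $W_0$ is the unique ground state. It is even, translation invariant and a spin singlet.

For a homogeneous local spinless operator $X$ of parity $|X|\in\{0,1\}$, put $\tilde X=X\Pi^{|X|}$. Let $X^\uparrow$ be its copy in the up spins, and define $X^\sharp W=W\tilde X^\dagger$. Then
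$$
a_x^\sharp=c_{x\downarrow},\qquad (a_x^\dagger)^\sharp=-c_{x\downarrow}^\dagger,\qquad (XY)^\sharp=\pm X^\sharp Y^\sharp .
$$
So the $X^\sharp$ are exactly the homogeneous local down-spin operators. On a matrix of parity $\pi$, meaning $\Pi W\Pi=(-1)^\pi W$, we have
$$
X^\uparrow W=XW\Pi^{|X|}=(-1)^{\pi|X|}\tilde XW .\tag{8}
$$

***Step 2. A positive form on histories.*** A *history* $\mathbf X$ assigns homogeneous local spinless operators to finitely many imaginary times, and the identity to all other times. Given two histories, list the times occurring in either as $\tau_1>\dots>\tau_n$, and set
$$
[\mathbf X,\mathbf Y]=\operatorname{Tr}\big[W_0\,\mathsf M_1e^{-(\tau_1-\tau_2)\mathsf H}\mathsf M_2\cdots\mathsf M_nW_0\big],\qquad \mathsf M_iW=\tilde X_iW\tilde Y_i^\dagger .
$$
Adding times that carry the identity changes nothing, because $\mathsf HW_0=0$. Extend the form to formal linear combinations, linearly in $\mathbf X$ and antilinearly in $\mathbf Y$.

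On a common list of times, complete positivity gives
$$
[\mathbf X,\mathbf Y]=\sum_\gamma\operatorname{Tr}\big[W_0G_\gamma(\mathbf X)W_0G_\gamma(\mathbf Y)^\dagger\big],\qquad G_\gamma(\mathbf X)=\tilde X_1V_{\gamma_1}\tilde X_2\cdots\tilde X_n .
$$
Since $W_0\ge0$, the form is positive semidefinite. It is also invariant under a common time shift. The shift $\mathsf S^\tau$ by $\tau$ is therefore unitary on the associated Hilbert space. Because $|\sum_{j=1}^Nj^{-1}\sin j\theta|\le2$ for all $N$ and $\theta$, the spectral theorem gives
$$
\Big\|\sum_{j=1}^N\frac{\mathsf S^{-j}-\mathsf S^{j}}{j}\Big\|\le4 .\tag{9}
$$

***Step 3. The zero-frequency sum rule.*** Let $\delta(O)=[H_{h=0},O]$, in infinite volume. Let $\mathfrak A_\sigma$ be the algebra generated by all $\delta^j(O)$, with $j\ge0$ and $O$ a local operator of spin $\sigma$ only. It is invariant under $\delta$ and under taking adjoints.

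**Lemma 1.** *For all $k$ and all odd $O\in\mathfrak A_\uparrow$ and $Q\in\mathfrak A_\downarrow$, one has $Z_k(O,Q)=0$.*

*Proof.* Constants $C,c$ below do not depend on $L,h,k,N$. Write $\delta_h=[H_h,\cdot]$. The Hamiltonian is a sum of even terms on one or two sites. The norms of the terms containing a given site sum to at most some $J$. Counting nested commutators gives, for $O$ supported on $n$ sites,
$$
\|\delta_h^j(O)\|\le(2J)^jn(n+1)\cdots(n+j-1)\|O\|\le2^nj!\,(4J)^j\|O\| .
$$
The support of $\delta_h^j(O)$ lies within distance $Cj$ of that of $O$. Put $\tau_0=\min\{1/2,1/(8J)\}$. For $|\tau|\le\tau_0$, the $j$-th term of
$$
O[\tau]=e^{\tau\mathsf H}Oe^{-\tau\mathsf H}=\sum_j\frac{\tau^j}{j!}\delta_h^j(O)\tag{10}
$$
has norm at most $C2^{-j}$.

Take two histories $\mathbf X$ and $\mathbf Y$, each of odd total parity, with strictly decreasing times $\tau_i$ and $\tau_i'$ in $(0,\tau_0)$. Define
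$$
O=X_1^\uparrow[\tau_1]\cdots X_n^\uparrow[\tau_n],\qquad Q=Y_1^\sharp[\tau_1']\cdots Y_{n'}^\sharp[\tau'_{n'}].
$$
Expand these products by Eq. (10). The terms decay exponentially in norm, while their supports grow only polynomially. By Eq. (6), $\|\hat O_k\|$ and $\|\hat Q_k\|$ are at most $C$, and the series for $\nu_k^{O^\dagger,Q}$ converges uniformly in total variation.

For an integer $j\ge1$, all of $\mathsf S^j\mathbf X$ is later than $\mathbf Y$, and all of $\mathsf S^{-j}\mathbf X$ is earlier. Since $\mathbf Y$ is odd, each $X_i$ acts on matrices of opposite parity in the two cases. Since $\mathbf X$ is odd, the products of the signs in Eq. (8) are opposite. So there is a sign $\varsigma$ such that
$$
[\mathsf S^{-j}\mathbf X,\mathbf Y]=\varsigma\,\langle Qe^{-j\mathsf H}O\rangle_{L,h},\qquad
[\mathsf S^{j}\mathbf X,\mathbf Y]=-\varsigma\,\langle Oe^{-j\mathsf H}Q\rangle_{L,h}.\tag{11}
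$$
Put $\mathbf X_k=L^{-d/2}\sum_re^{-ik\cdot r}T_r\mathbf X$, and define $\mathbf Y_k$ in the same way. Equations (3) and (11) give
$$
[(\mathsf S^{-j}-\mathsf S^j)\mathbf X_k,\mathbf Y_k]=\varsigma\int e^{-j|\omega|}\,d\nu_k^{O^\dagger,Q}(\omega).\tag{12}
$$

Next we bound the norm of $\mathbf X_k$. Up to a sign independent of $r$ and $r'$, the quantity $[T_r\mathbf X,T_{r'}\mathbf X]$ is the expectation of the ordered product
$$
\prod_i\big(T_rX_i^\uparrow[\tau_i]\big)\big(T_{r'}X_i^\sharp[\tau_i]\big).
$$
Move all the factors $X_i^\uparrow[\tau_i]$ to the left. By Eq. (10), each graded commutator produced has norm at most $Ce^{-c|r-r'|}$. The remaining term is $\pm\langle(T_rO)(T_{r'}O')\rangle_{L,h}$, where $O'=\prod_iX_i^\sharp[\tau_i]$. Hence
$$
[\mathbf X_k,\mathbf X_k]\le\|\hat O_{-k}\|\,\|\hat O'_k\|+C\le C,
$$
and likewise for $\mathbf Y_k$.

Equations (9) and (12) now yield
$$
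\Big|\int w_N(\omega)\,d\nu_k^{O^\dagger,Q}(\omega)\Big|\le C,\qquad w_N(\omega)=\sum_{j=1}^N\frac{e^{-j|\omega|}}{j}.\tag{13}
$$
At fixed $N$ we pass to the limit $(L,h)\to(\infty,0)$, term by term in the series, so that $\delta_h$ becomes $\delta$. The ratio $w_N(\omega)/w_N(0)$ is bounded by one and tends to the indicator function of $\{0\}$. Also $w_N(0)\to\infty$. Dividing Eq. (13) by $w_N(0)$ therefore gives $Z_k(O^\dagger,Q)=0$.

The left side of this last equation is a convergent power series in the times $\tau_i,\tau_i'$. It vanishes on an open set, so all its coefficients vanish:
$$
Z_k\Big(\big(\delta^{j_1}(X_1^\uparrow)\cdots\delta^{j_n}(X_n^\uparrow)\big)^\dagger,\ \delta^{l_1}(Y_1^\sharp)\cdots\delta^{l_{n'}}(Y_{n'}^\sharp)\Big)=0 .
$$
Such products span the odd parts of the two algebras. ∎

***Step 4. The role of the interaction.*** Let $N_\sigma$ be the number of particles of spin $\sigma$.

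**Lemma 2.** *$\mathfrak A_\downarrow$ contains every local operator that commutes with $N_\uparrow$. The same holds with the spins exchanged.*

*Proof.* The equation of motion is
$$
\delta(c_{x\downarrow})=-\sum_yK_{xy}c_{y\downarrow}+|U|\,n_{x\uparrow}c_{x\downarrow}.\tag{14}
$$
Since $U\ne0$, the algebra contains $n_{x\uparrow}c_{x\downarrow}$, and hence also $n_{x\uparrow}=\{n_{x\uparrow}c_{x\downarrow},c_{x\downarrow}^\dagger\}$. For $y\ne x$ it then contains
$$
n_{y\uparrow}\,\delta(n_{x\uparrow})\,(1-n_{y\uparrow})=K_{xy}\,c_{y\uparrow}^\dagger c_{x\uparrow}.
$$
The lattice is connected, so commutators along paths give $c_{y\uparrow}^\dagger c_{x\uparrow}$ for all $x,y$. Together with the down-spin operators, these generate all local operators commuting with $N_\uparrow$. ∎

***Step 5. The order parameter is sharp.*** Let $p$ be the average of $P_x$ over one cell. Let $\bar p_\ell$ be the average of $T_rp$ over a cube $\mathcal B_\ell$ of $\ell^d$ cells. Let $\Omega$ be the vector representing $\langle\cdot\rangle$ in its GNS Hilbert space. We need the standard fact that
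$$
\bar p_\ell\,\Omega\to m\Omega,\qquad \bar p_\ell^\dagger\,\Omega\to m\Omega\qquad(\ell\to\infty),\tag{15}
$$
and we include its proof.

Let $\varphi$ be a translation-invariant state with zero-field energy $e(0)$ per site. The variational principle gives $e(h)\le e(0)-2h\operatorname{Re}\varphi(p)$. Applying this to all gauge rotations of $\varphi$ and letting $h\downarrow0$ gives $|\varphi(p)|\le m$.

On the other hand, an infinite-volume limit of ground states in the field $h$ has $\operatorname{Re}\langle p\rangle_h\ge[e(0)-e(h)]/2h\ge m$. Its zero-field energy tends to $e(0)$ as $h\downarrow0$. Thus $\langle\cdot\rangle$ minimizes the energy, and $\langle p\rangle=m$.

The operators $\bar p_\ell$ commute asymptotically with all local operators. By the mean ergodic theorem, they and their adjoints converge strongly to a central, translation-invariant operator $p_\infty$ and its adjoint. A spectral projection of $p_\infty$ splits $\langle\cdot\rangle$ into translation-invariant states, each of which must also minimize the energy. The bound $|\varphi(p)|\le m$ then confines the spectral measure of $p_\infty$ in $\Omega$ to the disc $|z|\le m$. Its mean is $m$, so it is concentrated at $m$. This proves Eq. (15).

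***Step 6. The role of superconductivity.***

**Lemma 3.** *If $m>0$, the odd parts of $\mathfrak A_\uparrow$ and $\mathfrak A_\downarrow$ are both dense in $\mathfrak h_k$.*

*Proof.* Let $O$ be odd and local. We first show that $O\bar p_\ell\to mO$ weakly in $\mathfrak h_k$.

The number of sites supporting $O\,T_zp$ is bounded independently of $z$. By Eq. (6), the vectors $O\bar p_\ell$ are therefore bounded in $\mathfrak h_k$. It suffices to test them against an odd local $Q$. The identity $\{Q',Op'\}=\{Q',O\}p'+O[p',Q']$ gives
$$
(Q,O\bar p_\ell)_k=\langle G\,\bar p_\ell\rangle+\Big\langle O\;\ell^{-d}\sum_{z\in\mathcal B_\ell}e^{-ik\cdot z}T_zD\Big\rangle ,
$$
where
$$
G=\sum_re^{ik\cdot r}\{T_{-r}Q^\dagger,O\},\qquad D=\sum_re^{ik\cdot r}[p,T_{-r}Q^\dagger].
$$
Both sums are finite. By Eq. (15), the first term tends to $m\langle G\rangle=m(Q,O)_k$. The operator $D$ is odd, so by Eq. (6) the second term is at most $C\ell^{-d/2}$. This proves the weak convergence. The same argument applies to $O\bar p_\ell^\dagger$.

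Now suppose that $O$ has up-spin charge $j$, meaning $[N_\uparrow,O]=jO$. For $j=0$ it belongs to $\mathfrak A_\downarrow$ by Lemma 2. The operators $O\bar p_\ell$ and $O\bar p_\ell^\dagger$ have charges $j-1$ and $j+1$. Closed subspaces are weakly closed and $m>0$, so induction on $|j|$ puts $O$ in the closure of the odd part of $\mathfrak A_\downarrow$. Every odd local operator is a finite sum of operators of definite charge. The argument for $\mathfrak A_\uparrow$ is the same, with $N_\downarrow$ in place of $N_\uparrow$. ∎

***Proof of Theorem 1.*** By Lemmas 1 and 3, the bounded form $Z_k$ vanishes between two dense subspaces. Hence $Z_k=0$ for every $k$.

The functions $k\mapsto\int(1-|\omega|/\eta)_+\,d\nu_k^{O,O}$ are continuous on the compact Brillouin zone, and they decrease to zero as $\eta\downarrow0$. By Dini's theorem they do so uniformly, which is Eq. (4).

Since the limiting measures have no atom at zero, Eq. (3) and weak convergence give
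$$
\langle\hat Q_{k_L}\hat O_{k_L}^\dagger\rangle_{L,h}\to\nu_k^{O,Q}\big((-\infty,0)\big).
$$
For the same reason, this limit is continuous in $k$. The functions $n_k$ and $F_k$ are special cases. ∎

***Proof of Theorem 2.*** Work in finite volume, and let $\mathbf X$ consist of the single operator $a_0$ at time zero. Put $g(\tau)=[\mathsf S^\tau\mathbf X_k,\mathbf X_k]$. Then $g(0)=F_k$, and the Cauchy–Schwarz inequality gives $|g(\tau)|\le F_k$. For $\tau>0$, Eq. (8) gives, as in Eq. (11),
$$
u(\tau):=g(\tau)+g(-\tau)=\langle c_{-k\downarrow}e^{-\tau\mathsf H}c_{k\uparrow}\rangle_{L,h}-\langle c_{k\uparrow}e^{-\tau\mathsf H}c_{-k\downarrow}\rangle_{L,h}.
$$
The slope of $u$ at zero is the first off-diagonal sum rule,
$$
u'(0^+)=\langle\{c_{k\uparrow},\delta_h(c_{-k\downarrow})\}\rangle_{L,h}=-\Delta',\qquad \Delta'=|U|\langle P_0\rangle_{L,h}+h .
$$
Its curvature is bounded by the second diagonal sum rule. Indeed, Cauchy–Schwarz and spin symmetry give
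$$
|u''(\tau)|\le\|\mathsf Hc_{k\uparrow}W_0\|^2+\|\mathsf Hc_{k\uparrow}^\dagger W_0\|^2=:M',
$$
and Eq. (14) shows that $M'\to\xi_k^2-2|U|\rho\,\xi_k+U^2\rho=M_2(k)$ along our sequence. Therefore
$$
-2F_k\le u(\tau)\le2F_k-\Delta'\tau+\tfrac12M'\tau^2 .
$$
Choosing $\tau=\Delta'/M'$ gives $F_k\ge\Delta'^2/8M'$. Taking the limit proves Eq. (5). ∎

***Proof of the Corollary.*** Let $\varepsilon_x=\pm1$ on the two sublattices. The Shiba transformation $c_{x\downarrow}\to\varepsilon_xc_{x\downarrow}^\dagger$ [13] reverses the sign of the interaction and sends $P_x$ to $\varepsilon_xS_x^-$. It maps the sector $N_\uparrow=N_\downarrow$ to half filling. It also commutes with translations and preserves odd local operators. This proves (i).

For (ii) we adapt the argument of Refs. [14]. Take $L$ even and $h=0$. Lieb's theorem [8] states that the half-filled ground states of the repulsive model on a connected bipartite graph form a single multiplet of spin $S=|f_+-f_-||\Lambda|/2$.

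Call their images in the attractive model $W_M$, with $N_\uparrow=N_\downarrow=|\Lambda|/2+M$ and $|M|\le S$. They are ground states on the whole Fock space, because the ground-state projection maps the identity matrix to a nonzero vector with $N_\uparrow=N_\downarrow$. Positivity of this projection in each particle-number block lets us choose $W_M\ge0$.

Then $\operatorname{Tr}(W_{M-1}a_xW_Ma_x^\dagger)\ge0$ for every $x$. Consequently
$$
\Big\langle W_{M-1},\sum_xP_xW_M\Big\rangle\ge\Big|\Big\langle W_{M-1},\sum_x\varepsilon_xP_xW_M\Big\rangle\Big|=\sqrt{(S+M)(S-M+1)} .
$$
In the normalized state $2^{-S}\sum_M\binom{2S}{S+M}^{1/2}W_M$, the expectation of $\sum_xP_x$ is thus at least $S$. Using it as a trial state gives $e(h)\le e(0)-h|f_+-f_-|$, which is (ii). ∎

Together, the two theorems give an exact form of the band splitting proposed in Ref. [2]. Let $F_*>0$ be the minimum over $k$ of the right side of Eq. (5). Since $F_k^2\le n_k(1-n_k)$, the particle and hole parts of $A(k,\omega)$ each have weight at least $F_*^2$. By Theorem 1, at every momentum at least $F_*^2/2$ of the weight lies above $\Delta(F_*^2/2)$, and at least as much lies below $-\Delta(F_*^2/2)$.

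In the ansatz of Ref. [2], the poles at $\pm E_k$ have weights $\alpha_1,\alpha_2$ with $F_k=\sqrt{\alpha_1\alpha_2}$. Wherever the exact functions have that form, one of these weights is at least $F_*$, so $E_k>\Delta(F_*)$. Theorem 1 also covers composite operators such as $n_{x\downarrow}c_{x\uparrow}$, so adding them to a moment expansion cannot uncover a true zero-energy pole.

Neither hypothesis of Theorem 1 can be dropped for general lattices. The weakly interacting half-filled honeycomb model has no pairing order and keeps its Dirac quasiparticles [15]. At $U=0$ the Lieb lattice has $m=1/6$ together with a flat band at zero energy.

We end with what remains open. Equation (4) is not a hard gap, since it allows an incoherent continuum to extend down to $\omega=0$. The proof also gives no numerical value for $\Delta(\alpha)$. Grover's bound is therefore stronger in the strong-coupling region where it applies. On the square lattice, $\Delta_0>0$ is a hypothesis here. Superconducting long-range order has been proved there at half filling and large $|U|$ [16], and it is expected for every $U<0$ in a partly filled band. Our result shows that wherever $\Delta_0>0$, at any coupling, no fermionic quasiparticle survives at the Fermi level.
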